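\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{thm}{Theorem}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\B{\mathcal B}
\def\Id{\mathbf{Id}}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the weighted estimates\\ for Beltrami equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Clop and Cruz that Beltrami equations with compactly supported $VMO$ coefficients are uniquely solvable in $L^p(\omega)$, $\omega\in A_p$. It consists of one pointwise inequality, applied in $L^p(\omega)$ and in the dual space. Commutators, compact operators, index theory and Iwaniec's unweighted theorem are not used.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{belt}
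\overline\partial f-\mu\,\partial f-\nu\,\overline{\partial f}=g\qquad\text{a.e. in }\C,
\end{equation}
with measurable coefficients satisfying $\||\mu|+|\nu|\|_\infty\le k<1$. Solutions are sought in $W^{1,1}_{loc}(\C)$. Astala, Iwaniec and Saksman \cite{AIS} solved it with $Df\in L^p$ for $g\in L^p$ and $1+k<p<1+1/k$. For compactly supported $VMO$ coefficients every $1<p<\infty$ is admissible; this is due to Iwaniec \cite{Iw92} when $\nu=0$, and to Koski \cite{Ko} in general. Clop and Cruz \cite{CC} then brought in Muckenhoupt weights. Their main theorem reads as follows.

\begin{thm}[Clop--Cruz]\label{main}
Suppose that $\mu\in VMO(\C)$ has compact support and $\|\mu\|_\infty=k<1$. If $1<p<\infty$, $\omega\in A_p$ and $g\in L^p(\omega)$, then up to an additive constant there is exactly one $f$ with $Df\in L^p(\omega)$ and
$$\overline\partial f-\mu\,\partial f=g.$$
It satisfies $\|Df\|_{L^p(\omega)}\le C\,\|g\|_{L^p(\omega)}$, where $C$ depends only on $\mu$, $p$ and $[\omega]_{A_p}$.
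\end{thm}

Let $\B$ be the Beurling transform. The proof in \cite{CC} first shows that $[\mu,\B]$ is compact on $L^p(\omega)$. Together with weighted bounds for the iterates $\B^N$, this makes $\Id-\mu\B$ a Fredholm operator of index zero, and injectivity is taken from Iwaniec's theorem. Hyt\"onen and Lappas \cite{HL} later derived the first step from unweighted compactness by interpolation, which leaves the other steps in place. The same scheme is followed for Morrey spaces in \cite{TYY}. Di Plinio, Green and Wick \cite{DGW} avoid compactness in their unweighted resolvent bounds, under the stronger assumption $\mu\in W^{1,2}$.

We show that the textbook tools for the case $\mu=0$ already suffice. We work with the operator
$$T_\mu=\B(\Id-\mu\B)^{-1},$$
which exists on $L^2$ and sends $g$ to $\partial f$. Write $M^\#$ for the sharp maximal operator and $M_s$ for the maximal operator of $L^s$ averages.

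\begin{thm}\label{sharp}
Let $\mu$ be as in Theorem \ref{main}, $1<s<\infty$ and $\epsilon>0$. There are a square $Q_0$ and a constant $C$, depending only on $\mu$, $s$ and $\epsilon$, such that for all $g\in L^2$ and $0\le t\le1$ the function $u=T_{t\mu}g$ satisfies
$$M^\#u\le C\,M_sg+\epsilon\,M_su+C\,\chi_{Q_0}\int_{Q_0}|u|.$$
\end{thm}

In $L^p(\omega)$ the middle term can be absorbed. By symmetry, the last integral equals $\int g\,T_{t\mu}\psi$ for some $|\psi|\le\chi_{Q_0}$. We estimate $T_{t\mu}\psi$ in the dual space by the same inequality, and this time the last term is harmless, because $\psi$ is bounded in $L^2$. The dependence of the constant on $[\omega]_{A_p}$ is thus read off directly, and Iwaniec's theorem is obtained as the case $\omega=1$.

The ingredients have a long history. Theorem \ref{sharp} is proved by freezing the coefficient inside a sharp function estimate. This is close to Str\"omberg's proof of the commutator theorem (see \cite{Ja}), and was developed for elliptic equations by Iwaniec \cite{Iw83}, Kinnunen and Zhou \cite{KZ} and Krylov \cite{Kr}. The work nearest to ours in method is that of Dong and Kim \cite{DK}, who obtain $A_p$ estimates for elliptic and parabolic systems in this way. Other weighted gradient bounds, on bounded domains, are in \cite{BDS,AMP,SWW}. The proofs in \cite{DK,SWW} build on an unweighted $L^q$ theory, whereas for variable coefficients we need only the Neumann series in $L^2$. Removing a lower order term through the adjoint problem is in the spirit of the Aubin--Nitsche argument as used by Schatz \cite{Sc}. We also use the classical method of continuity, along the path $t\mu$ as in \cite{DGW}. The contribution of this note is the way these devices are combined.

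Section \ref{secosc} contains the proof of Theorem \ref{sharp}. In Section \ref{secest} we deduce Theorem \ref{main}, and then its version for \eqref{belt}. Section \ref{secapp} records that the hypotheses on the coefficients can be relaxed. The letter $C$ stands for constants whose value may vary. Squares have sides parallel to the axes, and $2^jQ$ is the concentric dilate of $Q$.

\section{Oscillation}\label{secosc}

For a square $Q$ we write
$$u_Q=\fint_Qu,\qquad \langle u\rangle_{s,Q}=\Big(\fint_Q|u|^s\Big)^{1/s},\qquad \osc_Qu=\fint_Q|u-u_Q|,$$
so that $M_su(z)=\sup_{Q\ni z}\langle u\rangle_{s,Q}$ and $M^\#u(z)=\sup_{Q\ni z}\osc_Qu$. If $\mu\in VMO$, then $\osc_Q\mu\to0$ uniformly as $|Q|\to0$.

The Beurling transform is the Fourier multiplier with symbol $\bar\xi/\xi$, and is unitary on $L^2$. Hence, whenever $\|\mu\|_\infty\le k$,
$$T_\mu=(\B^{-1}-\mu)^{-1}=\B+\B\mu\B+\B\mu\B\mu\B+\cdots$$
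has norm at most $1/(1-k)$ on $L^2$. The symbol is even, so $\B$ is symmetric for the bilinear pairing, and so is each term of the series. Thus
\begin{equation}\label{sym}
\int\psi\,T_\mu g=\int g\,T_\mu\psi,\qquad g,\psi\in L^2.
\end{equation}
If also $\|\lambda\|_\infty\le k$, then for $g,u\in L^2$ we have
\begin{equation}\label{res}
u=T_\mu g\quad\Longleftrightarrow\quad u=T_\lambda\big(g+(\mu-\lambda)u\big),
\end{equation}
since both sides say that $\B^{-1}u-\mu u=g$.

We use the following classical fact \cite[Ch.~VI, \S4.4 and Ch.~I, \S5]{St}. A Fourier multiplier whose symbol is homogeneous of degree $0$ and smooth off the origin is bounded on $L^r$ for $1<r<\infty$. Off the origin, its convolution kernel satisfies $|K(z)|\le C|z|^{-2}$ and $|\nabla K(z)|\le C|z|^{-3}$. The bounds involve only finitely many derivatives of the symbol on the unit circle. For a \emph{constant} $a$ with $|a|\le k$, the operator $T_a$ has symbol $\bar\xi/(\xi-a\bar\xi)$, so this applies uniformly in $a$. The next lemma is the usual consequence (compare \cite[Lemma 7.9]{Du}).

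\begin{lema}\label{const}
If $a\in\C$, $|a|\le k$, $1<r<\infty$ and $F\in L^2$, then for every square $Q$
$$\osc_Q(T_aF)\le C_{k,r}\sum_{j\ge1}2^{-j}\langle F\rangle_{r,2^jQ}.$$
\end{lema}

\begin{proof}
Let $F_1=F\chi_{2Q}$ and $F_2=F-F_1$. The $L^r$ bound gives $\osc_Q(T_aF_1)\le C\langle F\rangle_{r,2Q}$. For $z,z'\in Q$, the kernel bound gives
$$|T_aF_2(z)-T_aF_2(z')|\le C\int_{\C\setminus2Q}\frac{|Q|^{1/2}\,|F(w)|}{|z-w|^3}\,\mathrm dw\le C\sum_{j\ge2}2^{-j}\langle F\rangle_{1,2^jQ},$$
and $L^1$ averages are dominated by $L^r$ averages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $r=(1+s)/2$ and $1/q=1/r-1/s$. Choose a positive integer $N$ with $2^{2-N}C_{k,r}\le\epsilon$, and set $\gamma=2^{-N(q+2)}$. Let $Q$ be a square containing a point $z$, and let $P=2^NQ$.

Suppose first that $\osc_P\mu\le\gamma$, and let $a=t\mu_P$. By \eqref{res} we have $u=T_a(g+(t\mu-a)u)$, so Lemma \ref{const} and H\"older's inequality give
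$$\osc_Qu\le C_{k,r}\,M_sg(z)+C_{k,r}\,M_su(z)\sum_{j\ge1}2^{-j}\langle t\mu-a\rangle_{q,2^jQ}.$$
Since $|t\mu-a|\le2$, each average in the sum is at most $2$, and for $j\le N$ it is at most $2(4^N\gamma)^{1/q}=2^{1-N}$. The sum is therefore at most $2^{2-N}$, and
$$\osc_Qu\le C_{k,r}\,M_sg(z)+\epsilon\,M_su(z).$$

Suppose now that $\osc_P\mu>\gamma$. Then $P$ meets the support of $\mu$. Its area is bounded below because $\mu\in VMO$, and above because $\osc_P\mu\le2\|\mu\|_{L^1}/|P|$. Hence all such $Q$ lie in one square $Q_0$ and satisfy $|Q|\ge c$, where $Q_0$ and $c>0$ depend only on $\mu$, $N$ and $\gamma$. For these squares,
$$\osc_Qu\le\frac2c\,\chi_{Q_0}(z)\int_{Q_0}|u|.$$
Taking the supremum over $Q\ni z$ completes the proof.
\end{proof}

\section{A priori estimates in weighted spaces}\label{secest}

Let $1<p<\infty$, $p'=p/(p-1)$ and $\sigma=\omega^{1-p'}$. The condition $\omega\in A_p$ says that
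\begin{equation}\label{ap}
\omega(Q)^{1/p}\,\sigma(Q)^{1/p'}\le[\omega]_{A_p}^{1/p}\,|Q|\qquad\text{for all squares }Q.
\end{equation}
It is symmetric: $\sigma\in A_{p'}$, with $[\sigma]_{A_{p'}}=[\omega]_{A_p}^{p'-1}$. The spaces $L^p(\omega)$ and $L^{p'}(\sigma)$ are dual under $\int uv$, and both embed continuously in $L^1_{loc}$. We quote three standard results, in which $s$, $C_1$ and $C_2$ depend only on $p$ and $[\omega]_{A_p}$.
\begin{itemize}
\item[(a)] (Muckenhoupt) There is $s>1$ such that $\|M_su\|_{L^p(\omega)}\le C_1\|u\|_{L^p(\omega)}$.
\item[(b)] (Fefferman--Stein) If $u\in L^p(\omega)$, then $\|u\|_{L^p(\omega)}\le C_2\|M^\#u\|_{L^p(\omega)}$.
\item[(c)] (Coifman--Fefferman) $\B$ is bounded on $L^p(\omega)$.
\end{itemize}
All three are in \cite[Ch.~7]{Du}, where (c) is deduced from (a) and (b). For the constant in (b), see also \cite[Theorem 2.3]{DK}.

\begin{proof}[Proof of Theorem \ref{main}]
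Constants will depend only on $\mu$, $p$ and $[\omega]_{A_p}$. Let $X=L^2\cap L^p(\omega)$, a dense subspace of $L^p(\omega)$. For $0\le t\le1$, let $\Lambda(t)\in[0,\infty]$ be the best constant in
$$\|T_{t\mu}g\|_{L^p(\omega)}\le\Lambda(t)\,\|g\|_{L^p(\omega)},\qquad g\in X.$$

\emph{Step 1: absorption.} Write $T=T_{t\mu}$, and apply Theorem \ref{sharp} with the exponent $s$ of (a) and with $\epsilon=1/(2C_1C_2)$. If $g\in X$ and $Tg\in L^p(\omega)$, then (a) and (b) allow us to absorb the middle term, and we get
\begin{equation}\label{primal}
\|Tg\|_{L^p(\omega)}\le C\,\|g\|_{L^p(\omega)}+C\,\omega(Q_0)^{1/p}\int_{Q_0}|Tg|.
\end{equation}
In the same way, if $\psi\in L^2\cap L^{p'}(\sigma)$ and $T\psi\in L^{p'}(\sigma)$, then
\begin{equation}\label{dual}
\|T\psi\|_{L^{p'}(\sigma)}\le C\,\|\psi\|_{L^{p'}(\sigma)}+C\,\sigma(Q_0)^{1/p'}\int_{Q_0}|T\psi|.
\end{equation}
After enlarging $Q_0$ we may use the same square in both inequalities. It depends only on $\mu$, $p$ and $[\omega]_{A_p}$.

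\medskip
\emph{Step 2: duality.} We claim that there is $C_0$, independent of $t$, such that
\begin{equation}\label{gap}
\Lambda(t)<\infty\quad\Longrightarrow\quad\Lambda(t)\le C_0.
\end{equation}
Assume $\Lambda(t)<\infty$ and let $g\in X$. Choose $\psi$ with $|\psi|\le\chi_{Q_0}$ and $\psi\,Tg=|Tg|$ on $Q_0$. By \eqref{sym}, the functional $h\mapsto\int h\,T\psi=\int\psi\,Th$ on $X$ is bounded for the $L^p(\omega)$ norm. Hence $T\psi\in L^{p'}(\sigma)$, and \eqref{dual} applies. The $L^2$ bound for $T$ gives $\int_{Q_0}|T\psi|\le|Q_0|/(1-k)$, so
$$\|T\psi\|_{L^{p'}(\sigma)}\le C\,\sigma(Q_0)^{1/p'}.$$
Using \eqref{sym} again,
$$\int_{Q_0}|Tg|=\int g\,T\psi\le C\,\sigma(Q_0)^{1/p'}\,\|g\|_{L^p(\omega)}.$$
Inserting this in \eqref{primal} and using \eqref{ap}, we obtain \eqref{gap}.

\medskip
\emph{Step 3: continuity.} By (c), $\Lambda(0)<\infty$. Suppose that $\Lambda(t)<\infty$, and let $g\in X$ and $0\le\tau\le\min\{1-k,\,1/C_0,\,1-t\}$. By \eqref{gap}, the map
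$$u\mapsto T_{t\mu}(g+\tau\mu u)$$
sends $X$ to itself and contracts both the $L^2$ and the $L^p(\omega)$ distance by the factor $k$. It therefore has a fixed point in $X$, which by \eqref{res} is $T_{(t+\tau)\mu}g$. It follows that $\Lambda(t+\tau)\le C_0/(1-k)<\infty$. After finitely many such steps we reach $t=1$, and so $\Lambda(1)\le C_0$.

Thus $T_\mu$ extends to $L^p(\omega)$ with norm at most $C_0$. The operators $\Id-\mu\B$ and $\Id+\mu T_\mu$ are inverse to each other on $X$, and $\B(\Id+\mu T_\mu)=T_\mu$ there. By density the same holds on $L^p(\omega)$.

\medskip
\emph{Step 4: the equation.} For $h\in L^2$ we have $\overline\partial\B h=\partial h$ as distributions, and by density this extends to $h\in L^p(\omega)$. Given $g\in L^p(\omega)$, take $h=g+\mu T_\mu g$. The form $\B h\,\mathrm dz+h\,\mathrm d\bar z$ is closed, so it has a primitive $f\in W^{1,1}_{loc}(\C)$. Then $\partial f=T_\mu g$ and $\overline\partial f=g+\mu\,\partial f$, which gives existence and the estimate.

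For uniqueness, let $Df\in L^p(\omega)$ and $\overline\partial f=\mu\,\partial f$. The function $F=\partial f-\B\overline\partial f$ belongs to $L^p(\omega)$ and satisfies $\overline\partial F=0$, so it is entire. For squares $Q$ centered at $z$, the mean value property, H\"older's inequality and \eqref{ap} give
$$|F(z)|\le C\fint_Q|F|\le C\,\omega(Q)^{-1/p}\,\|F\|_{L^p(\omega)}.$$
Since $A_p$ weights have infinite mass, $F=0$. Therefore $(\Id-\mu\B)\overline\partial f=0$. It follows that $\overline\partial f=0$ and $\partial f=\B\overline\partial f=0$, so $f$ is constant.
\end{proof}

The argument also gives the version for \eqref{belt} obtained in \cite{CC}.

\begin{thm}[Clop--Cruz]\label{general}
Suppose that $\mu,\nu\in VMO(\C)$ have compact support and $\||\mu|+|\nu|\|_\infty=k<1$. Then the conclusion of Theorem \ref{main} holds for equation \eqref{belt}, with $C$ depending only on $\mu$, $\nu$, $p$ and $[\omega]_{A_p}$.
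\end{thm}

\begin{proof}
Identify $\C$ with $\R^2$, and let $A(z)$ be the real $2\times2$ matrix of $\zeta\mapsto\mu(z)\zeta+\nu(z)\bar\zeta$. Its operator norm is $|\mu(z)|+|\nu(z)|\le k$. Replace $\mu$ by $A$ throughout, so that $T_A=(\B^{-1}-A)^{-1}$. Complex linearity was used at only two points.

The first is the symbol of the frozen operator. On $\R^2$-valued functions, $\B$ is the multiplier whose symbol $O(\xi)$ is the rotation matrix corresponding to $\bar\xi/\xi$. For a constant matrix $a$ of norm at most $k$, the symbol of $T_a$ is then $(O(\xi)^{-1}-a)^{-1}$. Its entries are homogeneous of degree $0$ and smooth off the origin, uniformly in $a$. So Lemma \ref{const} and Theorem \ref{sharp} hold with the same proofs.

The second is \eqref{sym}. For the pairing $\operatorname{Re}\int uv$, the transpose of $A$ is the matrix $A'$ associated with $(\mu,\bar\nu)$. Transposing the Neumann series gives
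$$\operatorname{Re}\int\psi\,T_Ag=\operatorname{Re}\int g\,T_{A'}\psi.$$
Since $A'$ satisfies the same hypotheses as $A$, inequality \eqref{dual} holds for $T_{tA'}$. In Step 2 we write $T_{tA'}\psi$ for $T\psi$ and take real parts of the pairings. Steps 3 and 4 are unchanged.
\end{proof}

\section{Applications}\label{secapp}

As is usual with freezing arguments (see \cite{DK}), the oscillation of the coefficients only has to be small. Compact support can be relaxed as well.

\begin{coro}\label{small}
Given $k<1$, $1<p<\infty$ and $\omega\in A_p$, there is $\gamma=\gamma(k,p,[\omega]_{A_p})>0$ with the following property. Suppose that $\||\mu|+|\nu|\|_\infty\le k$, and that the squares $P$ with $\osc_P\mu+\osc_P\nu>\gamma$ lie in a bounded set and have areas bounded away from zero. Then the conclusion of Theorem \ref{general} holds.
\end{coro}

\begin{proof}
We have $\osc_PA=\osc_P\mu+\osc_P\nu$, and likewise for $A'$. Compact support and the $VMO$ condition were used only in the second case of the proof of Theorem \ref{sharp}, to obtain the property now assumed. The threshold $\gamma$ there depends only on $k$, $s$ and $\epsilon$. Step 1 uses two pairs $(s,\epsilon)$, both determined by $p$ and $[\omega]_{A_p}$, and we take the smaller of the two thresholds.
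\end{proof}

For example, since $\log|z|\in BMO$, the corollary applies to $\mu(z)=k|z|^{i\alpha}$ and $\nu=0$, where $0<k<1$ and $\alpha\ne0$ is real and small. This coefficient is not compactly supported and does not belong to $VMO$.

\end{document}
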